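\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\hr}{\mathfrak h_{\mathbb R}^*}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Orthogonality and the qKZB-heat equation without residues]
{Orthogonality and the $q$KZB-heat equation for trace functions:
a proof without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Varchenko proved an orthogonality relation and a qKZB-heat
equation for the trace function $F^V(\la,\mu)$ of a finite dimensional
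$U_q(\g)$-module $V$. We give a short proof of both theorems, for every
simple $\g$, every $V$, and cycles of integration in every Weyl chamber.
The heat equation comes from one Gaussian integral whose integrand has
no poles. Orthogonality follows from the heat equation by changing the
order of integration. No cycle is ever moved across a pole.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the two main theorems of \cite{EV05}.

Let $V$ be a finite dimensional representation of $U_q(\g)$. In
\cite{EV00}, P.~Etingof and A.~Varchenko attached to $V$ a function
$F^V(\la,\mu)$ with values in $\End V[0]$, the renormalized weighted
trace of an intertwiner on a Verma module. In \cite{EV05} they computed
two integrals of $F^V(\mu,-\la)F^V(\la,\nu)$. The integral over a torus
gives the orthogonality relation. The integral against a Gaussian gives
the qKZB-heat equation, a trigonometric form of the equation of
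G.~Felder and A.~Varchenko \cite{FV}.

The proof in \cite{EV05} begins with both identities for a pair of
finite dimensional traces, using Kostant's theta function identity and
the method of \cite{EK}. It then expands both traces as sums over the
Weyl group. To collapse the double sum, it shows that the integrals do
not change when the cycle passes to another Weyl chamber. This is a
cancellation of residues, which rests on explicit formulas and resonance
conditions for $sl_2$, a reduction to rank one, and the dynamical Weyl
group symmetry of $F^V$. Later O.~Chalykh and P.~Etingof \cite{ChE}
proved the analogous identities directly for scalar Baker-Akhiezer
functions. Their result covers $F^V$ for $\g=sl_n$, $V=S^{kn}\C^n$, and
its key step is again the cancellation of residues.

We show that this step is unnecessary, for two reasons. First, one can
pair a Verma trace with a finite dimensional trace from the start. The
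product has no poles, and its Gaussian integral is a quantum trace of
the ribbon element. Only one sum over the Weyl group appears, and its
terms can be separated in whichever chamber the cycle lies. This proves
the heat equation. Second, the heat equation says that $F^V(\la,\nu)$
and $F^V(\mu,-\la)$ are right and left eigenfunctions of one integral
kernel. Hence they are orthogonal. If the two variables of the kernel
are placed in different chambers, the same argument shows that the norm
does not depend on the chamber.

Thus we need no residues, resonance conditions, rank one computations,
dynamical Weyl group symmetry or theta functions, and no orthogonality
theorem for finite dimensional traces. Apart from textbook facts on
quantum groups, we quote only four earlier properties of trace functions,
listed in Section \ref{known}. All four are also inputs of \cite{EV05}.

Several ingredients are borrowed. The calculation with the ribbon element
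is due to Etingof and Kirillov \cite{EK}, and is also used in
\cite[Section 4]{EV05}. The absence of poles in the mixed product and the
separation of terms by series coefficients both occur in
\cite[Section 7]{EV05}. The norm is found by sending the cycle to
infinity, as in \cite{ChE}. We prove each of these in the form we need.

The paper is organized as follows. Section 2 contains the definitions and
the two theorems. In Section 3 we compute the mixed integral. In Section 4
we deduce the heat equation, and in Section 5 the orthogonality relation.

\section{Trace functions for $U_q(\g)$}

\subsection{Lie algebras and quantum groups}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$,
simple roots $\al_i$ and Weyl group $\W$. We identify $\h$ with $\h^*$
by the invariant form for which short roots have $(\al,\al)=2$, and write
$\la^2=(\la,\la)$. Let $\hr$ be the real span of the roots, $P$ the weight
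lattice, $P_+$ the set of dominant integral weights, $Q^\vee$ the coroot
lattice, and $\rho$ the half-sum of positive roots. Put
$w\cdot a=w(a+\rho)-\rho$.

A statement holds for \emph{big} $a\in\hr$ if it holds whenever
$|(a,\al)|$ is large enough for all roots $\al$. The bound may depend on
data fixed earlier.

Let $q=e^{\pi i/\kappa}$, where $\kappa$ is purely imaginary and $0<q<1$.
A \emph{trigonometric polynomial} is a finite linear combination of the
functions $q^{2(\la,\beta)}$, $\beta\in P$. A ratio of two such is called
\emph{rational}. A rational function which vanishes at all big integral
weights of one Weyl chamber is zero. The Weyl denominator is
$$
\delta_q(\la)=\prod_{\al>0}\bigl(q^{(\la,\al)}-q^{-(\la,\al)}\bigr)
=\sum_{w\in\W}(-1)^wq^{2(\la,w\rho)} .
$$

The quantum group $U_q(\g)$ has generators $E_i$, $F_i$, $q^h$
$(h\in\h)$, antipode $S$, and coproduct
$$
\Delta(E_i)=E_i\otimes q^{\al_i}+1\otimes E_i,\qquad
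\Delta(F_i)=F_i\otimes 1+q^{-\al_i}\otimes F_i .
$$
Let $M_a$ be the Verma module with highest weight $a$, and $L_a$ its
irreducible quotient. In both we denote the highest weight vector by
$x_a$. The duals $V^*$ and ${}^*V$ of a module $V$ are defined by $S$ and
$S^{-1}$ respectively.

We use the following standard facts on finite dimensional modules
\cite{Dr,J}.
\begin{itemize}
\item[(R1)] The universal R-matrix $\RR$ acts on a tensor product of
vectors of weights $a,b$ as $q^{(a,b)}$, plus terms which raise the weight
of the first factor and lower that of the second.
\item[(R2)] The ribbon element $\theta$ acts on $L_a$ and on its duals by
$q^{(a+\rho)^2-\rho^2}$, and
$\Delta(\theta)=\RR^{21}\RR\,(\theta\otimes\theta)$.
\item[(R3)] If $Y:A\otimes U\to B\otimes U$ is an intertwiner, then so is
its partial trace $\Tr|_U((1\otimes q^{2\rho})Y):A\to B$. Also,
$\Tr|_{L_a}(q^{2\rho})=\delta_q(a+\rho)/\delta_q(\rho)$.
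\end{itemize}

\subsection{Intertwiners and trace functions}

Fix a finite dimensional module $V$, and let $v\in V[0]$. For generic $a$,
and also for big $a$, let $\Phi_a^v:M_a\to M_a\otimes V$ be the unique
intertwiner which takes $x_a$ to $x_a\otimes v$ plus terms of lower weight
in the first factor. For big $a\in P_+$ it induces an intertwiner
$\bar\Phi_a^v:L_a\to L_a\otimes V$. Define $\Psi^V(\la,a)\in\End V[0]$ by
$$
\Psi^V(\la,a)v=\Tr|_{M_a}(\Phi_a^vq^{2\la}).
$$
This is $q^{2(\la,a)}$ times a power series in the variables
$q^{-2(\la,\al_i)}$, with constant term $1$ and with coefficients rational
in $a$. The series converges when these variables are small, and we
continue it meromorphically.

Let $J(a)=\sum_j y_j\otimes z_j$ be the universal fusion matrix, and let
$Q_V(a)$ be the action of $Q(a)=\sum_jS^{-1}(z_j)y_j$ on $V[0]$, see
\cite{EV00}. The reader may equally take formula (\ref{Q}) below as the
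definition of $Q_V$. The renormalized trace function is
$$
F^V(\la,\mu)=\delta_q(\la)\,\Psi^V(\la,-\mu-\rho)\,Q_V^{-1}(-\mu-\rho).
$$
We write $F=F^V$ and $f(\la,\mu)=q^{2(\la,\mu)}F(\la,\mu)$. Elements of
$V^*[0]$ are treated as linear functionals on $V[0]$.

\subsection{Known properties of trace functions}\label{known}
\ \smallskip

{\bf 1. Symmetry} \cite[Theorem 1.5]{EV00}. We have
\begin{equation}\label{sym}
F^{V^*}(\la,\mu)^*=F^V(\mu,\la).
\end{equation}

{\bf 2. Denominators} (\cite{ESt}; \cite[Section 1.1, Proposition 6.3]{EV00}).
We have
\begin{equation}\label{den}
f(\la,\mu)=\frac{p(\la,\mu)}{Z(\la)Z(\mu)},
\end{equation}
where $p$ is a trigonometric polynomial in both variables, and $Z(\la)$ is
a finite product of binomials $1-q^{2(\la,\al)-k}$ with $\al$ a positive
root and $k\in\mathbb Z$. Such binomials are the factors of the Shapovalov
determinants. They are also the only denominators of $\Phi_a^v$ and of
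$Q_V(a)^{\pm1}$. In particular, $Q_V(a)$ is invertible for big $a$.

{\bf 3. The operator $Q$.} Let $\ev:V^*\otimes V\to\C$ be the evaluation
map. For $v\in V[0]$ and $\ell\in V^*[0]$,
\begin{equation}\label{Q}
(1\otimes\ev)(\Phi_a^\ell\otimes1)\Phi_a^v=\ell(Q_V(a)v)\cdot 1_{M_a}.
\end{equation}
Indeed, by the definition of $J$ the left side is multiplication by
$\ev(J(a)(\ell\otimes v))=\ell(S(Q(a))v)$, and $S(Q(a))=Q(a)$ on $V[0]$ by
\cite[Proposition 2.13]{EV00}.

{\bf 4. The generalized Weyl character formula} \cite{EV02}.
For big $b\in P_+$ there are invertible operators $A_{w,V}(b)$ on $V[0]$
such that
\begin{equation}\label{weyl}
\Tr|_{L_b}(\bar\Phi_b^vq^{2\la})
=\sum_{w\in\W}(-1)^w\,\Psi^V(\la,w\cdot b)\,A_{w,V}(b)\,v .
\end{equation}
The operator $A_{w,V}(b)$ describes the restriction of $\Phi_b^v$ to the
submodule $M_{w\cdot b}$, and the right side is the alternating sum of
traces on the BGG resolution of $L_b$. Of these operators we use only that
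they are invertible.

\subsection{Main results}

For $\xi\in\hr$ let $C_\xi=\xi+i\hr$. We call $\xi$ big as soon as
$2|(\xi,\al)|>|k|$ for every binomial in $Z$. On the torus
$C_\xi/\kappa Q^\vee$ let $d\la$ be the invariant measure of mass $1$.
On $C_\xi$ let $d\la$ be the Lebesgue measure for which $q^{-\la^2}$ has
integral $1$. This normalization does not depend on $\xi$, and
\begin{equation}\label{gauss}
\int_{C_\xi}q^{2(\la,\beta)}q^{-\la^2}\,d\la=q^{\beta^2},
\qquad\beta\in\h^* .
\end{equation}

In the next two theorems, $\xi$ is a big vector in any Weyl chamber, and
$\mu,\nu\in\h^*$ lie off the poles of $F^V(\mu,\cdot)$ and $F^V(\cdot,\nu)$.

\begin{thm}[Orthogonality, \cite{EV05}]\label{orth}
If $\mu-\nu\in P$, then
$$
\int_{C_\xi/\kappa Q^\vee}F^V(\mu,-\la)\,F^V(\la,\nu)\,d\la
=\delta_{\mu,\nu}\,Q_V^{-1}(-\mu-\rho).
$$
\end{thm}

\begin{thm}[qKZB-heat equation, \cite{EV05}]\label{heat}
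We have
$$
\int_{C_\xi}F^V(\mu,-\la)\,F^V(\la,\nu)\,q^{-\la^2}\,d\la
=q^{\mu^2+\nu^2}F^V(\mu,\nu).
$$
\end{thm}

By continuity, it is enough to prove Theorem \ref{heat} for generic
$\mu,\nu$, and Theorem \ref{orth} for generic $\nu$ with $\mu-\nu$ fixed.

{\bf Remark.} In \cite{EV05} the weights $\mu,\nu$ are real, and the
inequalities defining a big vector are written for the simple roots.
Outside the dominant and antidominant chambers they have to be read for
all roots, as here, since otherwise $C_\xi$ may meet the poles.

\section{The qKZB-heat equation with one finite dimensional module}

\subsection{Statement of the result}

Let $b\in P_+$, let $\Phi:L_b\to L_b\otimes V^*$ be an intertwiner, and put
$$
T(\la)=\delta_q(\la)\Tr|_{L_b}(\Phi q^{2\la})\in V^*[0].
$$

\begin{proposition}\label{mixed}
For big $\xi$ and generic $\nu$,
$$
\int_{C_\xi}T(-\la)\,F(\la,\nu)\,q^{-\la^2}\,d\la
=q^{(b+\rho)^2+\nu^2}\,T(\nu).
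$$
\end{proposition}

Put $t(\la)=\Tr|_{L_b}(\Phi q^{-2\la})$, fix $v\in V[0]$, and write
$\sigma=a+\rho=-\nu$. By the definition of $F$, the proposition is
equivalent to the identity
\begin{equation}\label{goal}
\int_{C_\xi}\delta_q(\la)^2\,t(\la)\Psi^V(\la,a)v\;q^{-\la^2}d\la
=q^{(b+\rho)^2+\sigma^2}\delta_q(\sigma)\;t(\sigma)Q_V(a)v .
\end{equation}

\subsection{Reduction to big dominant integral weights}

Let $U={}^*L_b$. The transpose of $\Phi$ is an intertwiner
$\phi:V\otimes U\to U$, and for $u\in V[0]$
\begin{equation}\label{t}
t(\la)u=\Tr|_U\bigl(q^{2\la}\,\phi(u\otimes\,\cdot\,)\bigr).
\end{equation}
The series for $\Psi^V$ gives an expansion
\begin{equation}\label{exp}
\delta_q(\la)\,t(\la)\Psi^V(\la,a)v
=\sum_{\gamma\in P}c_\gamma(a)\,q^{2(\la,\sigma+\gamma)}
\end{equation}
with rational coefficients $c_\gamma(a)$. By (\ref{t}), the left side
equals $\delta_q(\la)\Tr|_{M_a\otimes U}(Xq^{2\la})$, where $X$ is the
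intertwiner
$$
X=(1\otimes\phi)(\Phi_a^v\otimes1):M_a\otimes U\to M_a\otimes U .
$$

Let $a\in P_+$ be big. The module $M_a\otimes U$ is filtered by Verma
modules $M_{a+\gamma}$, where $\gamma$ runs over the weights of $U$. The
weights $a+\gamma$ are dominant, so different $\gamma$ give different
central characters. Hence
$$
M_a\otimes U=\bigoplus_\gamma M_{a+\gamma}\otimes H_\gamma,\qquad
X=\bigoplus_\gamma1\otimes X_\gamma,
$$
with $\dim H_\gamma=\dim U[\gamma]$. The character of $M_{a+\gamma}$ is
$q^{2(\la,\sigma+\gamma)}/\delta_q(\la)$. Therefore
$c_\gamma(a)=\Tr X_\gamma$ if $\gamma$ is a weight of $U$, and
$c_\gamma(a)=0$ otherwise.

Since the $c_\gamma$ are rational, the latter vanishing holds for all $a$.
Thus the sum (\ref{exp}) is finite, and (\ref{exp}) is valid for all $\la$,
in particular on $C_\xi$. By (\ref{gauss}),
$$
\int_{C_\xi}\delta_q(\la)q^{2(\la,\eta)}q^{-\la^2}d\la
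=\sum_{w\in\W}(-1)^wq^{(\eta+w\rho)^2}=q^{\eta^2+\rho^2}\delta_q(\eta).
$$
So the left side of (\ref{goal}) is
\begin{equation}\label{lhs}
\sum_\gamma c_\gamma(a)\,q^{(\sigma+\gamma)^2+\rho^2}\,
\delta_q(\sigma+\gamma).
\end{equation}
After division by $q^{\sigma^2}$, both (\ref{lhs}) and the right side of
(\ref{goal}) are rational in $a$. It therefore suffices to compare them
for big $a\in P_+$.

\subsection{Proof of Proposition \ref{mixed}}

Let $a\in P_+$ be big. Passing to finite dimensional quotients in the
decomposition above, we get the standard decomposition
$L_a\otimes U=\bigoplus_\gamma L_{a+\gamma}\otimes H_\gamma$. On this
module $X$ induces the operator
$$
\bar X=(1\otimes\phi)(\bar\Phi_a^v\otimes1)
=\bigoplus_\gamma1\otimes X_\gamma .
$$
By (R2) and (R3), the sum (\ref{lhs}) equals
\begin{equation}\label{rib}
q^{2\rho^2}\delta_q(\rho)\Tr|_{L_a\otimes U}(q^{2\rho}\theta\bar X)
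=q^{(b+\rho)^2+\sigma^2}\delta_q(\rho)
\Tr|_{L_a}(q^{2\rho}\,\Xi\,\bar\Phi_a^v),
\end{equation}
where $\Xi$ is the intertwiner
$$
\Xi=\Tr|_U\bigl((1\otimes q^{2\rho})\,\RR^{21}\RR\,(1\otimes\phi)\bigr):
L_a\otimes V\to L_a .
$$

By (R1), for $y\in U$ the vector $\RR^{21}\RR(x_a\otimes y)$ is
$x_a\otimes q^{2a}y$ plus terms of lower weight in the first factor.
Together with (\ref{t}), this gives
$$
\Xi(x_a\otimes u)=\ell(u)\,x_a\quad\text{for }u\in V[0],
\qquad\text{where }\ell=t(\sigma).
$$
So the intertwiner $L_a\to L_a\otimes V^*$ adjoint to $\Xi$ takes $x_a$ to
$x_a\otimes\ell$ plus lower terms. As $L_a$ is irreducible, such an
intertwiner is determined by its leading term. Hence it is
$\bar\Phi_a^\ell$, that is, $\Xi=(1\otimes\ev)(\bar\Phi_a^\ell\otimes1)$.

By (\ref{Q}), $\Xi\bar\Phi_a^v$ is then the scalar $t(\sigma)Q_V(a)v$.
Since $\delta_q(\rho)\Tr|_{L_a}(q^{2\rho})=\delta_q(\sigma)$, expression
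(\ref{rib}) is the right side of (\ref{goal}). Proposition \ref{mixed} is
proved.

\medskip
{\bf Example.} Let $\g=sl_2$, $V=L_2$, $b=1$. Weights are complex numbers,
with $(\la,\nu)=\la\nu/2$. Put $x=q^{2\la}$, $y=q^{2\nu}$,
$r=(y-q^{-2})/(1-q^{-2}y)$. By \cite[Section 1]{EV00}, for suitably
normalized $\Phi$,
$$
F(\la,\nu)=q^{-\la\nu}\,\frac{1+rx}{1-q^{-2}x},\qquad
T(\la)=(x-1)(1-q^{-2}x^{-1}).
$$
The product $T(-\la)F(\la,\nu)=q^{-\la\nu}(x^{-1}+r-1-rx)$ has no poles in
$\la$. Its Gaussian integral is
$q^{(\nu,\nu)}(q^2y+r-1-rq^2y^{-1})=q^{(\nu,\nu)+2}\,T(\nu)$.

\medskip
{\bf Remark.} In (\ref{lhs}) the Verma module $M_{\eta-\rho}$ is counted
with weight $\delta_q(\eta)$, which plays the part of a modified quantum
dimension in the sense of \cite{GPT}.

\section{Proof of Theorem \ref{heat}}

Fix a big $\xi$. We have to prove that the function
$$
D(\mu,\nu)=q^{-\mu^2-\nu^2}\int_{C_\xi}F(\mu,-\la)F(\la,\nu)\,
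q^{-\la^2}d\la-F(\mu,\nu)
$$
is zero.

\subsection{A relation on Weyl group orbits}

\begin{lemma}\label{orbit}
For big $\mu\in P$ there are invertible operators $B_w$ on $V[0]$,
independent of $\nu$, such that $\sum_{w\in\W}B_wD(w\mu,\nu)=0$.
\end{lemma}

\begin{proof}
The statement depends only on the orbit $\W\mu$, so we may take
$\mu=-b-\rho$ with big $b\in P_+$. Let $\Phi=\bar\Phi_b^\ell$, where
$\ell\in V^*[0]$. Formula (\ref{weyl}) for $V^*$ and the symmetry
(\ref{sym}) give
$$
T(\la)=\ell\circ\sum_{w\in\W}B_wF(w\mu,\la),\qquad
B_w=(-1)^w\bigl(Q_{V^*}(w\cdot b)A_{w,V^*}(b)\bigr)^* .
$$
Substitute this into Proposition \ref{mixed}. Since
$(w\mu)^2=(b+\rho)^2$ and $\ell$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A series expansion}

\begin{lemma}\label{series}
There is a locally uniformly convergent expansion
$$
Z(\mu)Z(\nu)D(\mu,\nu)=\sum_{\beta\in P}e_\beta(\mu)\,q^{-2(\nu,\mu+\beta)},
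$$
where the $e_\beta$ are trigonometric polynomials with values in
$\End V[0]$. There is a constant $K$ such that $e_\beta=0$ whenever
$(\beta,\xi)<-K$.
\end{lemma}

\begin{proof}
Consider a binomial of $Z(\la)Z(-\la)$, and choose the sign of its root
$\al$ so that $(\al,\xi)>0$. As $\xi$ is big, the inverse of this binomial
on $C_\xi$ is a monomial times a convergent geometric series in
$q^{2(\la,\al)}$. Hence on $C_\xi$
$$
\frac1{Z(\la)Z(-\la)}=\sum_{\gamma\in P}k_\gamma q^{2(\la,\gamma)},
\qquad\sum_\gamma|k_\gamma|q^{2(\xi,\gamma)}<\infty,
$$
and $(\gamma,\xi)$ is bounded below on the set where $k_\gamma\ne0$.

Now use (\ref{den}). The numerator $p(\mu,-\la)p(\la,\nu)$ is a finite sum
of terms $g(\mu)q^{2(\la,\gamma')-2(\nu,\gamma'')}$, where $g$ is a
trigonometric polynomial and $\gamma',\gamma''\in P$. Integrating termwise
by (\ref{gauss}), we find that such a term contributes
$$
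g(\mu)\sum_{\gamma\in P}k_{\gamma-\gamma'}\,q^{\gamma^2+2(\gamma,\mu)}\,
q^{-2(\nu,\mu+\gamma+\gamma'')}
$$
to $Z(\mu)Z(\nu)D(\mu,\nu)$. This series has the required form, and the
factor $q^{\gamma^2}$ makes it converge absolutely and locally uniformly
for all $\mu,\nu$. The remaining contribution,
$-p(\mu,\nu)q^{-2(\nu,\mu)}$, is a finite sum of the required form.
\end{proof}

\subsection{End of the proof}

Fix $\beta\in P$, and let $\mu\in P$ be big. Multiply the relation of
Lemma \ref{orbit} by $Z(\nu)$. By Lemma \ref{series} we obtain a Fourier
series in $\nu\in i\hr/\kappa Q^\vee$. Its coefficient of
$q^{-2(\nu,\mu+\beta)}$ gives
\begin{equation}\label{coef}
\sum_{w\in\W}Z(w\mu)^{-1}B_w\,e_{\beta+\mu-w\mu}(w\mu)=0 .
\end{equation}

Take $\mu$ in the chamber opposite to that of $\xi$. For $w\ne1$ the vector
$\xi-w^{-1}\xi$ is a nonzero combination, with nonnegative coefficients, of
roots which are positive on $\xi$. Therefore
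$$
(\beta+\mu-w\mu,\xi)=(\beta,\xi)+(\mu,\xi-w^{-1}\xi)<-K
$$
once $\mu$ is big enough. Then only the term $w=1$ survives in
(\ref{coef}), and $e_\beta(\mu)=0$.

So the trigonometric polynomial $e_\beta$ vanishes at all big integral
weights of a chamber, and is zero. This holds for every $\beta$, whence
$D=0$. Theorem \ref{heat} is proved.

\section{Proof of Theorem \ref{orth}}

For $\mu-\nu\in P$, denote the integral of Theorem \ref{orth} by
$I_\xi(\mu,\nu)$.

\subsection{Changing the order of integration}

\begin{lemma}\label{fubini}
For any big $\xi$ and $\xi'$, in the same chamber or not,
$$
q^{\nu^2}I_\xi(\mu,\nu)=q^{\mu^2}I_{\xi'}(\mu,\nu).
$$
\end{lemma}

\begin{proof}
On $C_\xi\times C_{\xi'}$ consider the function
\begin{align*}
G(\la,\eta)&=F(\mu,-\la)\,F(\la,-\eta)\,F(\eta,\nu)\,q^{-\la^2-\eta^2}\\
&=f(\mu,-\la)\,f(\la,-\eta)\,f(\eta,\nu)\,
q^{2(\mu,\la)-2(\nu,\eta)}\,q^{-(\la-\eta)^2}.
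\end{align*}
Since $\mu-\nu\in P$, it is invariant under simultaneous translation of
$\la$ and $\eta$ by $\kappa Q^\vee$. By (\ref{den}), it is a bounded
function times the Gaussian $q^{-(\la-\eta)^2}$. So it is absolutely
integrable on the quotient $(C_\xi\times C_{\xi'})/\kappa Q^\vee$.
Applying Theorem \ref{heat} in each variable, we get
\begin{align*}
\int_{C_{\xi'}}G(\la,\eta)\,d\eta&=q^{\nu^2}F(\mu,-\la)F(\la,\nu),\\
\int_{C_\xi}G(\la,\eta)\,d\la&=q^{\mu^2}F(\mu,-\eta)F(\eta,\nu).
\end{align*}

Let $\Pi$ be a fundamental domain for $\kappa Q^\vee$ in $i\hr$. Both
$(\xi+\Pi)\times C_{\xi'}$ and $C_\xi\times(\xi'+\Pi)$ are fundamental
domains for the simultaneous translations, so $G$ has the same integral
over each. Divided by the volume of $\Pi$, these integrals are
$q^{\nu^2}I_\xi(\mu,\nu)$ and $q^{\mu^2}I_{\xi'}(\mu,\nu)$.
\end{proof}

\subsection{Limits of the trace function}

\begin{lemma}\label{limits}
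Let $\mu$ be generic, and let $\operatorname{Re}(\la,\al_i)\to-\infty$ for
all $i$. Then, uniformly in $\operatorname{Im}\la$,
$$
f(\la,\mu)\to Q_V^{-1}(-\mu-\rho),\qquad f(\mu,-\la)\to1 .
$$
\end{lemma}

\begin{proof}
The first limit is the constant term of the series defining $f$.

For the second, put $a=\la-\rho$, so that $|q^{(a,\al_i)}|\to\infty$.
Identify $M_a$ with $U_q(\n_-)$. Then $E_i$ acts as
$q^{(a,\al_i)}\partial_i+q^{-(a,\al_i)}\partial_i'$, where $\partial_i$ and
$\partial_i'$ do not depend on $a$. The common kernel of the $\partial_i$
consists of the constants, by nondegeneracy of the Drinfeld pairing
\cite[Chapters 6 and 8]{J}.

Write $\Phi_a^vx_a=\sum_\beta s_\beta$, with
$s_\beta\in U_q(\n_-)[-\beta]\otimes V[\beta]$ and $s_0=1\otimes v$. This
vector is killed by $\Delta(E_i)$, which means that
$$
\bigl((\partial_i+q^{-2(a,\al_i)}\partial_i')\otimes1\bigr)s_\beta
=-q^{-(a+\beta,\al_i)}(1\otimes E_i)s_{\beta-\al_i}
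\quad\text{for all }i .
$$
By induction on the height of $\beta$, we get $s_\beta\to0$ for
$\beta\ne0$. Also $\Delta(F_i)\to F_i\otimes1$ on each graded component of
$U_q(\n_-)\otimes V$. Hence $\Phi_a^v(y)\to y\otimes v$ for all
$y\in U_q(\n_-)$. The same holds for $V^*$, so $Q_V(a)\to1$ by (\ref{Q}).

It follows that the power series
$$
f(\mu,-\la)=q^{-2(\mu,a+\rho)}\delta_q(\mu)\Psi^V(\mu,a)Q_V^{-1}(a)
$$
in the variables $q^{-2(\mu,\al_i)}$ tends to $1$ coefficientwise. By
(\ref{den}), its product with $Z(\mu)$ is a trigonometric polynomial in
$\mu$ whose exponents lie in a fixed finite set. So this product tends to
$Z(\mu)$ for every $\mu$.
\end{proof}

\subsection{End of the proof}

Suppose that $\beta=\mu-\nu\ne0$. For generic $\nu$ we have
$q^{\mu^2-\nu^2}=q^{2(\nu,\beta)+\beta^2}\ne1$. Lemma \ref{fubini} with
$\xi'=\xi$ then gives $I_\xi(\mu,\nu)=0$.

Suppose that $\mu=\nu$. By Lemma \ref{fubini},
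$$
I_\xi(\mu,\mu)=I_{\xi'}(\mu,\mu)
=\int_{C_{\xi'}/\kappa Q^\vee}f(\mu,-\la)f(\la,\mu)\,d\la
$$
for every big $\xi'$. Take $\xi'=-n\rho$ and let $n\to+\infty$. By Lemma
\ref{limits} the integrand tends uniformly to $Q_V^{-1}(-\mu-\rho)$.
Theorem \ref{orth} is proved.

\begin{thebibliography}{EV05}

\bibitem[ChE]{ChE} O.~Chalykh, P.~Etingof,
{\it Orthogonality relations and Cherednik identities for multivariable
Baker-Akhiezer functions}, arXiv:1111.0515, Adv. Math. 238 (2013), 246--289.

\bibitem[Dr]{Dr} V.~G.~Drinfeld,
{\it On almost cocommutative Hopf algebras},
Leningrad Math. J. 1 (1990), 321--342.

\bibitem[EK]{EK} P.~Etingof, A.~Kirillov, Jr.,
{\it On Cherednik-Macdonald-Mehta identities}, q-alg/9712051,
Electron. Res. Announc. Amer. Math. Soc. 4 (1998), 43--47.

\bibitem[ESt]{ESt} P.~Etingof, K.~Styrkas,
{\it Algebraic integrability of Macdonald operators and representations of
quantum groups}, q-alg/9603022, Compositio Math. 114 (1998), 125--152.

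\bibitem[EV00]{EV00} P.~Etingof, A.~Varchenko,
{\it Traces of intertwiners for quantum groups and difference equations, I},
math/9907181, Duke Math. J. 104 (2000), 391--432.

\bibitem[EV02]{EV02} P.~Etingof, A.~Varchenko,
{\it Dynamical Weyl groups and applications}, math/0011001,
Adv. Math. 167 (2002), 74--127.

\bibitem[EV05]{EV05} P.~Etingof, A.~Varchenko,
{\it The orthogonality and qKZB-heat equation for traces of
$U_q(\g)$-intertwiners}, math/0302071, Duke Math. J. 128 (2005), 83--117.

\bibitem[FV]{FV} G.~Felder, A.~Varchenko,
{\it The $q$-deformed Knizhnik-Zamolodchikov-Bernard heat equation},
math/9809139, Comm. Math. Phys. 221 (2001), 549--571.

\bibitem[GPT]{GPT} N.~Geer, B.~Patureau-Mirand, V.~Turaev,
{\it Modified quantum dimensions and re-normalized link invariants},
Compositio Math. 145 (2009), 196--212.

\bibitem[J]{J} J.~C.~Jantzen,
{\it Lectures on quantum groups}, Graduate Studies in Mathematics 6,
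Amer. Math. Soc., 1996.

\end{thebibliography}
\end{document}
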